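\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\Re{{\rm Re\,}}
\def\dist{{\rm dist}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older convergence of Bergman geodesics]
{H\"older convergence of Bergman geodesics and the failure of
$C^1$ convergence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Berndtsson's uniform estimate for the approximation of
geodesics of K\"ahler metrics by Bergman geodesics to an estimate in
H\"older norms. In dimension $n$ it gives convergence in $C^\beta$ for
all $\beta<2/n$, so on Riemann surfaces the convergence holds in
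$C^{1,\alpha}$ for all $\alpha<1$. We also show that on every
polarized manifold of dimension at least five there are smooth end
points for which $C^1$ convergence fails.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{B1}, Berndtsson used the positivity of direct image bundles
to prove that the geodesic between two K\"ahler metrics is a uniform
limit of curves built from Bergman kernels. The subject of this paper
is convergence in stronger norms.

Let $L$ be a positive line bundle over a compact complex manifold $Z$
of dimension $n$, and let $\phi_0$ and $\phi_1$ be smooth metrics on
$L$ of strictly positive curvature. We write metrics additively, so
that a section has squared length $|u|^2e^{-\phi_0}$. Let $S$ be the
strip $0<\Re\tau<1$ and put $t=\Re\tau$. By a {\it subgeodesic} we
mean a continuous metric on the pullback of $L$ to $\bar S\times Z$
that depends on $\tau$ only through $t$ and has plurisubharmonic local
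weights. The {\it geodesic} $\phi=(\phi_t)$ is the largest subgeodesic
that lies below $\phi_0$ for $t=0$ and below $\phi_1$ for $t=1$. By
the work of Chen \cite{Chen} and Chu, Tosatti and Weinkove \cite{CTW},
it attains these boundary values and is of class $C^{1,1}$ on
$[0,1]\times Z$.

To define the approximants, fix a holomorphic line bundle $F$ with a
smooth metric $\chi$, and two smooth volume forms $\mu_0,\mu_1$. The
space
$$
E(p)=H^0(Z,L^p\otimes F)
$$
then carries two norms,
$$
\|u\|^2_j=\int_Z|u|^2e^{-p\phi_j-\chi}\,d\mu_j,\qquad j=0,1.
$$
Take a basis $(u_l)$ which is orthonormal for the first norm and
orthogonal for the second, with $\|u_l\|_1^2=e^{\lambda_l}$. The flat
curve of norms between them and its Bergman kernel are
$$
\Big\|\sum a_lu_l\Big\|_t^2=\sum|a_l|^2e^{t\lambda_l},\qquad
B_t=\sum|u_l|^2e^{-t\lambda_l}.
$$
The {\it Bergman geodesic} is the curve $\phi_{(p)}=(\log B_t-\chi)/p$
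of metrics on $L$, and the error
$$
f_p=\phi_{(p)}-\phi
$$
is a function on $[0,1]\times Z$. With $F$ trivial and
$\mu_j=(i\ddbar\phi_j)^n$ this is the construction of Phong and Sturm
\cite{PS}, and with $F=K_Z$ it contains that of \cite{B1}. Theorem 6.1
of \cite{B1} (see \cite{B2} for twisted bundles) says that
\be\label{unif}
\sup|f_p|\leq C\frac{\log p}{p}.
\ee

Convergence of derivatives is known in the presence of a large
symmetry group. Song and Zelditch \cite{SZ} proved $C^2$ convergence
for toric data, and Feng \cite{Feng} treated torus invariant metrics
on principally polarized abelian varieties. For general end points the
question of $C^{1,\alpha}$ convergence is recorded as open by B\l ocki
and Darvas \cite{BD}. They prove $C^{1,\alpha}$ convergence of the
Bergman approximations of a single metric whose curvature lies between
two K\"ahler forms. Geodesics need not satisfy the lower bound, as was
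shown recently by Xiao and Yao \cite{XY} and by Guo and Sheng
\cite{GS}.

\bigskip

The paper is organized as follows. Section 2 collects the estimates
behind \eqref{unif}. In section 3 we prove that, for arbitrary end
points,
\be\label{hold}
\|f_p\|_{C^\beta([0,1]\times Z)}\leq
C_\beta\,p^{n\beta/2}\,\frac{\log p}{p},\qquad 0\leq\beta<2
\ee
(Theorem \ref{main}). Here $C^\beta$ means $C^{1,\beta-1}$ if
$\beta>1$. The case $\beta=0$ is \eqref{unif}, and the right hand side
tends to zero for all $\beta<2/n$. On Riemann surfaces we thus get
$C^{1,\alpha}$ convergence for all $\alpha<1$. On complex surfaces we
get $C^\beta$ convergence for all $\beta<1$, and by a different
argument this also holds on rational homogeneous manifolds of any
dimension (Theorem \ref{flag}). Along the way we find that the
velocities $\partial\phi_{(p)}/\partial t$ always converge uniformly,
end points included.

In section 4 we show that the gradients along $Z$ need not converge
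uniformly. For {\it every} $(Z,L)$ with $n\geq5$ we construct smooth,
strictly positive end points such that
$$
\liminf_{p\to\infty}\ \sup_Z|d_Zf_p(1/2,\cdot)|>0
$$
(Theorem \ref{counter}). So the question of $C^{1,\alpha}$ convergence
has a positive answer in dimension one and a negative answer from
dimension five on. The example also shows that the logarithm in
\eqref{unif} cannot be removed by normalizing $B_t$ differently.

The range of exponents obtained is optimal for Riemann surfaces, since
geodesics need not be $C^2$ \cite{DL}, and for rational homogeneous
manifolds of dimension at least five. We do not know if $C^1$
convergence holds for $n=2,3,4$, nor if $2/n$ can be replaced by $1$
on a general manifold of dimension $n\geq3$.

\section{Estimates for Bergman kernels}

Throughout, $p$ is large, and $C$ and $c$ are positive constants that
do not depend on $p$, on $t$ or on the point of $Z$ under
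consideration. Integrals are taken with respect to fixed smooth volume
forms. We put $\omega=i\ddbar\phi_0$ and
$$
b_t=B_te^{-p\phi_t-\chi}=e^{pf_p(t,\cdot)}.
$$
Thus $b_t(x)$ is the maximum of $|u|^2e^{-p\phi_t-\chi}(x)$ over
$\|u\|_t\leq1$.

Each $x$ in $Z$ is the center of a coordinate ball $\B=\{|z|<1\}$ over
which $L$ and $F$ are trivial. We get these balls from a finite atlas
by translations and one fixed dilation, so the local weights satisfy
bounds that are uniform in $x$. If the balls are small enough, Taylor's
formula gives a holomorphic quadratic polynomial $T=T_x$ with
\be\label{taylor}
\phi_0(z)\geq2\Re T(z)+c|z|^2\ \text{ on }\B,\qquad\phi_0(0)=2\Re T(0).
\ee
Let $\rho$ be a smooth function, $0\leq\rho\leq1$, which equals $1$
for $|z|\leq1/4$ and is supported in $|z|<1/2$. Fix an integer $a$ so
large that $a\phi_0-\chi$ has positive curvature, and that
$L^a\otimes F\otimes K_Z^{-1}$ has a smooth metric $\psi$ with
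$$
i\ddbar\psi\geq\omega,\qquad i\ddbar(\psi+n\rho\log|z|^2)\geq\omega
$$
for every $x$. Regarding sections of $L^p\otimes F$ as $(n,0)$-forms,
we can measure them with the weight $(p-a)\phi_t+\psi$. The resulting
squared norm is comparable to $\int|u|^2e^{-p\phi_t-\chi}$, uniformly
in $p$.

We use two $L^2$-theorems. The first is H\"ormander's estimate in the
form of \cite{D1}. On a weakly pseudoconvex K\"ahler manifold of
dimension $m$, let a line bundle have a possibly singular metric whose
curvature dominates the K\"ahler form. Then any $\dbar$-closed
$(m,1)$-form $f$ in $L^2$ equals $\dbar v$ with $\|v\|\leq\|f\|$. The
second is the Ohsawa-Takegoshi theorem \cite{OT}. For any
plurisubharmonic weight on $\B$, a holomorphic function on the
intersection of $\B$ with a linear subspace (possibly $\{0\}$) extends
to $\B$, and the weighted $L^2$-norm increases at most by a factor
depending on $n$.

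The next two lemmas are essentially contained in \cite[section 6]{B1}
and \cite{B2}.

\begin{lma}\label{comp}
For $0\leq t\leq1$ and $u$ in $E(p)$,
\be\label{norms}
\|u\|_t^2\leq C\int_Z|u|^2e^{-p\phi_t-\chi},
\ee
and
\be\label{upper}
b_t\leq Cp^n.
\ee
\end{lma}
\begin{proof}
By Theorem 2.1 and Lemma 6.2 of \cite{B1}, the $L^2$-norms on
holomorphic $(n,0)$-forms defined by a smooth, fiberwise positive
subgeodesic dominate any flat curve of norms that they dominate for
$t=0$ and $t=1$. By \cite{Chen}, $\phi$ is a uniform limit of smooth
subgeodesics $\phi^\epsilon$ with the same end points. We apply the
comparison to $(p-a)\phi^\epsilon+\psi$ and the flat curve
$c\|\cdot\|_t$. Letting $\epsilon\to0$ gives \eqref{norms}.

For $t=0,1$, \eqref{upper} is the usual bound for the Bergman kernel
of a smooth metric. Therefore the subgeodesic
$$
\frac{\log B_t-\chi+a\phi_0-n\log p-C}{p+a}
$$
lies below $\phi$ for $t=0,1$, and hence for all $t$. Since
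$\phi_t-\phi_0$ is bounded, \eqref{upper} follows.
\end{proof}

\begin{lma}\label{local}
If $h$ is holomorphic in the ball $\B$ centered at $x$, then
$$
|h(0)|^2\leq CB_t(x)\int_\B|h|^2e^{-p\phi_t}.
$$
\end{lma}
\begin{proof}
Solve $\dbar v=h\dbar\rho$ on $Z$ with the weight
$(p-a)\phi_t+\psi+n\rho\log|z|^2$. The pole forces $v(x)=0$. The
holomorphic section $u=\rho h-v$ thus has $u(x)=h(0)$ and
$$
\int_Z|u|^2e^{-p\phi_t-\chi}\leq C\int_\B|h|^2e^{-p\phi_t}.
$$
Now use \eqref{norms} and $|u(x)|^2\leq B_t(x)\|u\|_t^2$.
\end{proof}

We also need a lower bound for $b_t$ that improves near the end
points.

\begin{lma}\label{lower}
Put $d(t)=1+\min\big(pt^2,\,p(1-t)^2,\,\log p\big)$. Then, for
$0\leq t\leq 1$,
$$
b_t\geq p^ne^{-Cd(t)}.
$$
\end{lma}
\begin{proof}
Taking for $h$ in Lemma \ref{local} an Ohsawa-Takegoshi extension from
the origin, we get $b_t\geq c$. Next take $h=e^{pT}$. Since $\phi$ is
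$C^{1,1}$, the function $\phi_t-\phi_0$ has Lipschitz constant at most
$Ct$. By \eqref{taylor},
$$
\int_\B|h|^2e^{-p\phi_t}\leq
|h(0)|^2e^{-p\phi_t(0)}\int_{\C^n}e^{-cp|z|^2+Cpt|z|}.
$$
The last integral is at most $Cp^{-n}e^{Cpt^2}$, so
$b_t\geq cp^ne^{-Cpt^2}$. The same argument applies with the end
points interchanged.
\end{proof}

Note that \eqref{upper} and Lemma \ref{lower} together contain
\eqref{unif}.

\section{Approximation of geodesics in H\"older norms}

\begin{thm}\label{main}
Let $\phi_0$ and $\phi_1$ be any smooth, strictly positive metrics on
$L$. Then, for $0\leq\beta<2$,
$$
\|\phi_{(p)}-\phi\|_{C^\beta([0,1]\times Z)}\leq
C_\beta\,p^{n\beta/2-1}\log p.
$$
In particular, $\phi_{(p)}$ tends to $\phi$ in $C^\beta$ for every
$\beta<2/n$.
\end{thm}

\begin{cor}
If $Z$ is a Riemann surface and $0<\alpha<1$, then
$$
\|\phi_{(p)}-\phi\|_{C^{1,\alpha}([0,1]\times Z)}\leq
C_\alpha\,p^{-(1-\alpha)/2}\log p.
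$$
\end{cor}

The theorem will follow by interpolation between \eqref{unif} and a
bound on the Laplacian of $f_p$. We treat the directions along $Z$ and
the $t$-direction separately.

\subsection{The Hessian along the fibers}

Fix $t$, $x$ and a unit vector $e$ in the coordinates at $x$. We start,
as in \cite{BD}, from Bergman's formula
\be\label{bergman}
\partial_e\dbar_e\log B_t(x)=
\frac{\sup\{|\partial_eu(x)|^2:\ u(x)=0,\ \|u\|_t\leq1\}}{B_t(x)}.
\ee
It is verified by using an orthonormal basis in which only the first
element is nonzero at $x$. Estimating numerator and denominator
separately gives the bound $Cp^{n+1}$, which is not enough for $C^1$
convergence even if $n=1$. We gain almost a factor $p$ by using $u$
itself to produce a competitor for $B_t(x)$.

\begin{prop}\label{fiber}
For $0\leq t\leq1$,
$$
0\leq i\ddbar_Z\log B_t\leq Cp^n(\log p)\,\omega.
$$
\end{prop}
\begin{proof}
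Let $u(x)=0$ and $\|u\|_t\leq1$. By \eqref{upper},
$|u|^2e^{-p\phi_t}\leq Cp^n$ on $\B$. The function
$h(\zeta)=u(\zeta e)/\zeta$ is holomorphic in the unit disk, and
$h(0)=\partial_eu(x)$. For $|\zeta|\geq1/p$ we use
$$
|h(\zeta)|^2e^{-p\phi_t(\zeta e)}\leq Cp^n|\zeta|^{-2}.
$$
On the disk $|\zeta|\leq1/p$ the oscillation of $p\phi_t$ is bounded,
so by the maximum principle the left hand side is at most $Cp^{n+2}$
there. Hence
$$
\int_{|\zeta|<1}|h(\zeta)|^2e^{-p\phi_t(\zeta e)}\leq Cp^n\log p.
$$
Extend $h$ from this disk to $\B$ by the Ohsawa-Takegoshi theorem and
apply Lemma \ref{local}. The result is
$$
|\partial_eu(x)|^2\leq Cp^n(\log p)B_t(x),
$$
and the proposition follows from \eqref{bergman}.
\end{proof}

\subsection{Derivatives in $t$}

Here the estimates are of the same order in all dimensions. The
velocity of the Bergman geodesic at $t=0$ has been studied from the
point of view of Toeplitz operators by Finski \cite{Fin}.

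\begin{prop}\label{time}
On $[0,1]\times Z$,
$$
\Big|\frac{\partial f_p}{\partial t}\Big|\leq C\sqrt{\frac{\log p}{p}},
\qquad
0\leq\frac{\partial^2\phi_{(p)}}{\partial t^2}\leq C\log p.
$$
\end{prop}
\begin{proof}
The formula for $B_t$ makes sense for all real $t$. Extend $\phi_t$ by
$\phi_0+t\dot\phi_0$ for $t<0$ and by $\phi_1+(t-1)\dot\phi_1$ for
$t>1$, where the dot is the $t$-derivative. Then $b_t$ is defined for
all $t$. We claim that for some $0<c_0\leq1$
\be\label{beyond}
b_t\leq Cp^n\quad\text{if}\quad -c_0p^{-1/2}\leq t\leq1+c_0p^{-1/2}.
\ee
By symmetry it suffices to consider $t=-s<0$. Let
$K_x=\sum\overline{u_l(x)}u_l$ be the reproducing kernel for
$\|\cdot\|_0$, and observe that
$$
B_{-s}(x)=\|K_x\|_s^2.
$$
Since $\phi_0$ is smooth and strictly positive we have the
off-diagonal estimate (see \cite{MM})
$$
|K_x(y)|^2e^{-(p\phi_0+\chi)(x)-(p\phi_0+\chi)(y)}\leq
Cp^{2n}e^{-c\sqrt p\,\dist(x,y)}.
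$$
As $\phi$ is convex in $t$ and $\dot\phi_0$ is Lipschitz,
$$
(\phi_s-\phi_0)(y)\geq s\dot\phi_0(x)-Cs\,\dist(x,y).
$$
Applying \eqref{norms} to $K_x$ we therefore get
$$
b_{-s}(x)\leq Cp^{2n}\int_Ze^{-(c\sqrt p-Cps)\dist(x,y)}\,dy\leq Cp^n
$$
if $s\leq c_0p^{-1/2}$ with $c_0$ small. This proves \eqref{beyond}.

Now fix $x$ and $t\in[0,1]$. Let $\nu$ be the probability measure on
the real line that puts the mass $|u_l(x)|^2e^{-t\lambda_l}/B_t(x)$ at
$-\lambda_l-p\dot\phi_t(x)$. Its mean is $p\,\partial f_p/\partial t$
and its variance is $p\,\partial^2\phi_{(p)}/\partial t^2$. It is thus
enough to show that its second moment $m$ is at most $Cp\log p$. We
have
$$
\int e^{s\lambda}d\nu(\lambda)=
\frac{b_{t+s}}{b_t}\,e^{p(\phi_{t+s}-\phi_t-s\dot\phi_t)}\leq
\frac{b_{t+s}}{b_t}\,e^{Cps^2}.
$$
Take $s=\pm c_0\sqrt{d(t)/p}$. Since
$\sqrt{d(t)/p}\leq p^{-1/2}+\min(t,1-t)$, the point $t+s$ lies in the
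interval in \eqref{beyond}. By Lemma \ref{lower} the right hand side is
then at most $e^{Cd(t)}$. The function $\cosh\sqrt y$ is convex for
$y\geq0$, so Jensen's inequality gives
$$
\cosh(s\sqrt m)\leq\int\cosh(s\lambda)\,d\nu(\lambda)\leq e^{Cd(t)}.
$$
Hence $m\leq Cd(t)^2/s^2\leq Cp\,d(t)\leq Cp\log p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\Delta$ be the Euclidean Laplacian in local coordinates $(t,z)$.
Since $\phi$ is $C^{1,1}$, \eqref{unif} and Propositions \ref{fiber}
and \ref{time} give
$$
|f_p|\leq Cp^{-1}\log p,\qquad|\Delta f_p|\leq Cp^{n-1}\log p.
$$
Extend $f_p$ across $t=0$ by
$f_p(-t,\cdot)=4f_p(t/2,\cdot)-3f_p(t,\cdot)$, and similarly across
$t=1$. The extension is $C^{1,1}$. It satisfies the same two bounds,
since we have estimated the $t$-part and the $z$-part of $\Delta$
separately. For concentric balls $V_r\subset V_{2r}$ of radii $r\leq1$
and $2r$, the interior estimate for the Poisson equation reads
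$$
\|f\|_{C^\beta(V_r)}\leq C_\beta\,r^{-\beta}
\big(\|f\|_{L^\infty(V_{2r})}+r^2\|\Delta f\|_{L^\infty(V_{2r})}\big),
\qquad0\leq\beta<2.
$$
With $r=p^{-n/2}$ this is the desired bound on each ball of radius
$r$. H\"older quotients at points further apart than $r$ are
controlled by the cases $\beta=0$ and $\beta=1$. \qed

\subsection{Homogeneous manifolds}

If $Z$ has enough holomorphic vector fields we can differentiate
sections without leaving $E(p)$, and the dependence on the dimension
disappears.

\begin{thm}\label{flag}
Let $Z$ be a rational homogeneous manifold, for instance a projective
space or a Grassmannian. For any smooth, strictly positive $\phi_0$
and $\phi_1$, and $0\leq\beta\leq1$,
$$
\|\phi_{(p)}-\phi\|_{C^\beta([0,1]\times Z)}\leq
C\Big(\frac{\log p}{p}\Big)^{1-\beta}.
$$
\end{thm}
\begin{proof}
A simply connected semisimple complex group acts transitively on $Z$,
and the action lifts to every line bundle. We thus have finitely many
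holomorphic vector fields $V$, spanning the tangent space at each
point, and for each of them an operator $D$ on $E(p)$ of the local
form
$$
Du=V(u)+(p\alpha+\alpha')u,
$$
with $\alpha$ and $\alpha'$ holomorphic and independent of $p$. On
balls of radius $1/p$ the weights $p\phi_j$ have bounded oscillation.
Cauchy's estimate on such balls therefore gives
$\|Du\|_j\leq Cp\|u\|_j$ for $j=0,1$.

Let $\Lambda$ be the operator with $\Lambda u_l=\lambda_lu_l$. The
norm of $D$ with respect to $\|\cdot\|_t$ equals the norm of
$e^{\tau\Lambda/2}De^{-\tau\Lambda/2}$ with respect to $\|\cdot\|_0$.
By the three lines theorem it is at most $Cp$ for $0\leq t\leq1$.
Hence
$$
|V(u)(x)|^2\leq Cp^2B_t(x)\|u\|_t^2.
$$
If $(e_l)$ is orthonormal for $\|\cdot\|_t$, this means that
$\sum|V(e_l)|^2\leq Cp^2B_t$, so
$$
|V(B_t)|=\Big|\sum V(e_l)\bar e_l\Big|\leq CpB_t.
$$
Together with Proposition \ref{time}, this shows that $f_p$ is bounded
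in $C^1$. Interpolation with \eqref{unif} finishes the proof.
\end{proof}

\section{Failure of $C^1$ convergence}

\begin{thm}\label{counter}
Let $L$ be any positive line bundle over a compact manifold $Z$ of
dimension $n\geq5$. There are smooth, strictly positive metrics
$\phi_0$ and $\phi_1$ on $L$, and a point $x_0$ in $Z$, with the
following property. For any choice of $F$, $\chi$, $\mu_0$, $\mu_1$
and all large $p$ there is a point $x_p$ such that
$$
\dist(x_p,x_0)\leq\frac Cp,\qquad
f_p(1/2,x_p)-f_p(1/2,x_0)\geq\frac1p.
$$
Hence no subsequence of $\phi_{(p)}(1/2,\cdot)$ converges in $C^1(Z)$.
Moreover,
\be\label{osc}
\sup_Zf_p(1/2,\cdot)-\inf_Zf_p(1/2,\cdot)\geq\frac{2\log p-C}{p}.
\ee
\end{thm}

In particular $\|f_p\|_{C^\beta}\geq cp^{\beta-1}$ for $0<\beta\leq1$,
so for $n\geq5$ the power of $p$ in Theorem \ref{flag} is the right
one.

The plan is to make the geodesic harmonic along $625$ complex curves
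that all pass through $(1/2,x_0)$. On each curve it is the real part
of a holomorphic function, but these functions do not come from one
holomorphic function of all the variables. This forces normalized
sections to be small at $x_0$. The obstruction does not affect
sections with a simple zero at $x_0$, so $B_{1/2}$ has a narrow dip
there.

\subsection{A weight on $\C^5$}

Use coordinates $(z,w)=(z,w_1,\dots,w_4)$ and let
$r^2=|z|^2+|w|^2$. Put
$$
g_i=w_i^5-z^5,\qquad g=(g_1,\dots,g_4),\qquad
P=(w_1w_2w_3w_4)^4,\qquad\gamma=P/z.
$$
The zero set of $g$ is the union of the lines $w=z\eta$, where
$\eta=(\eta_1,\dots,\eta_4)$ runs through the quadruples of fifth
roots of unity. With $[\eta]=\eta_1\eta_2\eta_3\eta_4$,
\be\label{gamma}
\gamma(z,z\eta)=z^{15}/[\eta].
\ee
Let $\theta$ be a smooth function of $|g|/|z|^5$, $0\leq\theta\leq1$,
which equals $1$ where $|g|\leq|z|^5/4$ and $0$ where
$|g|\geq|z|^5/2$. It is smooth on $\C^5\setminus\{0\}$ and homogeneous
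of degree zero. On its support $|z|$ and all the $|w_i|$ are
comparable to $r$, so $|\gamma|\leq Cr^{15}$ there. The derivatives of
$\theta$ are supported in the closed cone
$$
N=\{|g|\geq|z|^5/4\}.
$$
Since $g$ has no zero in $N$ except the origin, homogeneity gives
\be\label{cone}
|g|\geq cr^5\quad\text{on }N.
\ee
For $\delta>0$ we define
$$
\Psi=|g|^2e^{r^2}+2\delta\,\Re(\theta\gamma).
$$

\begin{lma}\label{psh}
The function $\Psi$ is $C^2$, and it is plurisubharmonic on any given
ball if $\delta$ is small enough.
\end{lma}
\begin{proof}
The function $\theta\gamma$ is smooth outside the origin and
homogeneous of degree $15$. It is therefore $C^2$, with second
derivatives $O(r^{13})$. Outside $N$ it is holomorphic. Since
$\log|g|^2$ is plurisubharmonic,
$$
i\ddbar\big(|g|^2e^{r^2}\big)\geq|g|^2\,i\ddbar r^2.
$$
On $N$ this is at least $cr^{10}\,i\ddbar r^2$, which dominates
$C\delta r^{13}\,i\ddbar r^2$ on the given ball when $\delta$ is small.
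\end{proof}

By \eqref{cone} we may, and will, also take $\delta$ so small that
\be\label{delta}
\delta|\gamma|\leq|g|^2/8\quad\text{on }N\cap{\rm supp}\,\theta\cap\{0<r\leq1\}.
\ee

\subsection{Construction of the end points}

We now place the model in a coordinate ball of $Z$ and identify the
geodesic along certain curves by the maximum principle. The same
general device is used, with a different model, in \cite{XY}.

Write points of $\C^n$ as $\xi=(z,w,y)$, with $y$ in $\C^{n-5}$, and
put
$$
s=(1+z)e^{-(\tau-1/2)/2}-1,
$$
$$
v=\Psi(z,w)+|y|^2+|s|^2+2\Re s.
$$
Since $s$ is holomorphic, $v$ is plurisubharmonic in $(\tau,\xi)$
wherever $\Psi$ is. It depends on $\tau$ only through $t$, because
$$
|s|^2+2\Re s=|1+z|^2e^{1/2-t}-1.
$$

Choose any point $x_0$ in $Z$, a closed coordinate ball $\Omega$
centered at $x_0$, and a frame of $L$ near $\Omega$. Adding to a
positive metric a small multiple of a cut off logarithm, we get a
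semipositive metric $\phi^\circ$ on $L$ which is smooth outside $x_0$
and tends to $-\infty$ at $x_0$. After multiplying the frame by a
constant we have $\phi^\circ\geq2$ on $\partial\Omega$. After a
dilation of the coordinates $\xi$, the ball $\Omega$ contains
$\{|\xi|\leq10\}$ and $\phi^\circ\leq-2$ there. Now fix $\delta$ so
that $\Psi$ is plurisubharmonic on $\Omega$ and \eqref{delta} holds.
Then fix $\epsilon>0$ with $|\epsilon v|\leq1$ on
$\bar S\times\Omega$. Let
$$
\Phi=\max(\epsilon v,\phi^\circ)\ \text{ over }\Omega,\qquad
\Phi=\phi^\circ\ \text{ elsewhere}.
$$
This is a subgeodesic, and $\Phi=\epsilon v$ for $|\xi|\leq10$.

For each $\eta$ consider the curve
$$
\Sigma_\eta=\{(\tau,z,z\eta,0):\ \tau\in\bar S,\ z=e^{(\tau-1/2)/2}-1\}.
$$
On it $g$, $s$ and $y$ vanish and $|\xi|<6$. It passes through
$(1/2,x_0)$. For $j=0,1$ let $\Gamma_j$ be the projection to $Z$ of
the part of $\bigcup\Sigma_\eta$ where $t=j$. This is a compact set on
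which $|1+z|^2=e^{j-1/2}$, so $z$ and the $w_i$ do not vanish there.
Hence $\Phi_j=\Phi|_{t=j}$ is smooth near $\Gamma_j$. Its Levi form on
$\Gamma_j$ is
$$
\epsilon\big(e^{r^2}|dg|^2+|dy|^2+e^{1/2-j}|dz|^2\big),
$$
which is positive definite since $(z,g,y)$ are local coordinates.

\begin{lma}\label{ends}
For $j=0,1$ there is a smooth, strictly positive metric
$\phi_j\geq\Phi_j$ on $L$ which equals $\Phi_j$ near $\Gamma_j$.
\end{lma}
\begin{proof}
Let $O$ be a neighbourhood of $\Gamma_j$ where $\Phi_j$ is smooth and
strictly positive. Take a smooth function $\sigma$ that vanishes near
$\Gamma_j$ and equals $1$ outside a compact subset of $O$. For small
$\kappa>0$ the continuous metric $\Phi_j+\kappa(\sigma-1/2)$ is
semipositive. Take a convex combination with a positive metric and
apply Richberg's approximation theorem \cite[I.5.E]{D2}. This gives a
smooth, strictly positive metric $\phi'$ with
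$$
|\phi'-\Phi_j-\kappa(\sigma-1/2)|<\kappa/8.
$$
Let $\phi_j$ be a regularized maximum of $\phi'$ and $\Phi_j$ (see the
same reference) which equals the maximum where the two differ by more
than $\kappa/4$. Then $\phi_j=\phi'$ where $\sigma=1$, and
$\phi_j=\Phi_j$ where $\sigma=0$. On $O$ both metrics are smooth and
strictly positive, and so is $\phi_j$.
\end{proof}

These are the end points in Theorem \ref{counter}. Their geodesic
satisfies
\be\label{contact}
\phi\geq\Phi\ \text{ everywhere},\qquad
\phi=\Phi=2\epsilon\delta\,\Re\big(z^{15}/[\eta]\big)\ \text{ on }\Sigma_\eta.
\ee
The inequality holds by the definition of $\phi$. Along $\Sigma_\eta$,
$\Phi$ is harmonic by \eqref{gamma}. So $\phi-\Phi$ is a continuous
subharmonic function of $\tau$, of period $4\pi i$, which vanishes on
$\partial S$. The equality follows from the maximum principle.

From now on we fix a frame of $F$ over $\Omega$ and write
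$$
q=\epsilon p,\qquad k=\delta q.
$$
The local weight $\chi$ is bounded, and we omit it in local estimates.

\subsection{The Bergman kernel at $x_0$}

\begin{prop}\label{dip}
$b_{1/2}(x_0)\leq Cp^{n-2}$.
\end{prop}
\begin{proof}
Let $u=\sum a_lu_l$ have $\|u\|_{1/2}=1$. Then
$$
U(\tau,\cdot)=\sum a_le^{-(\tau-1/2)\lambda_l/2}u_l
$$
is holomorphic, equals $u$ for $\tau=1/2$, and has
$\|U(\tau,\cdot)\|_t=1$ for all $\tau$. By \eqref{upper},
$|U|^2\leq Cp^ne^{p\phi}$. Restrict $U$ to $s=0$, $y=0$, that is, put
$$
H(z,w)=U\big(1/2+2\log(1+z),z,w,0\big).
$$
This function is holomorphic for $|z|,|w_i|<1/10$, and $H(0)=u(x_0)$.
By \eqref{contact},
$$
H(z,z\eta)=e^{kz^{15}/[\eta]}G_\eta(z),\qquad|G_\eta|\leq Cp^{n/2}.
$$
By Cauchy's estimate for $G_\eta$, the coefficient of $z^{15}$ in
$[\eta]H(z,z\eta)$ is therefore
\be\label{coeff}
kH(0)+O(p^{n/2}).
\ee
On the other hand,
$$
\sum_\eta[\eta]H(z,z\eta)=O(z^{16}).
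$$
Indeed, a monomial $z^lw^\alpha$ contributes to this sum only if every
$\alpha_i$ is congruent to $4$ modulo $5$. (This is a case of the
Euler-Jacobi formula.) Summing \eqref{coeff} over $\eta$ we find that
$k|u(x_0)|\leq Cp^{n/2}$. Since $\phi_{1/2}(x_0)=0$, the proposition
follows.
\end{proof}

\subsection{The Bergman kernel near $x_0$}

\begin{prop}\label{rim}
If $p^{-1}\leq|z|\leq p^{-1/2}/2$, then
$$
b_{1/2}(z,0,0)\geq cp^n|z|^2.
$$
\end{prop}

For the proof we need a function that is nearly holomorphic and equals
$ze^{k\gamma}$ on the lines. Put
$$
R=(w_1w_2w_3w_4)^3g_1g_2g_3g_4.
$$
Then $R=P^2$ when $z=0$, so
$$
h_0=z+kP+\frac{k^2}{2}\,\frac{P^2-R}{z}
$$
is a polynomial. Note that $h_0(z,0)=z$. Put also
$$
h_1=e^{k\gamma}\Big(z-\frac{k^2R}{2z}\Big),\qquad
h=h_0+\theta(h_1-h_0).
$$
The point of this choice is that $h_0$ and $h_1$ agree to second order
in $k$:
$$
h_1-h_0=z\Big(e^{k\gamma}-1-k\gamma-\frac{k^2\gamma^2}{2}\Big)
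-\frac{k^2R}{2z}\big(e^{k\gamma}-1\big).
$$
On the support of $\theta$ we have $|\gamma|\leq Cr^{15}$ and
$|R/z|\leq Cr^{31}$, so there
\be\label{diff}
|h_1-h_0|\leq Cp^3r^{46}e^{k|\gamma|}.
\ee
The function $h$ is smooth outside the origin, and it is $C^1$ across
the origin since $\theta(h_1-h_0)$ vanishes there to high order.

\begin{lma}\label{approx}
For $r\leq1$ we have
\be\label{h1}
|h|^2e^{-q\Psi}\leq C(1+p^4|g|^8)e^{-q|g|^2}\quad\text{outside }N,
\ee
and everywhere
\be\label{h2}
|h|^2e^{-q\Psi}\leq Cp^4e^{-q|g|^2/2}.
\ee
Moreover,
\be\label{h3}
\int_{r\leq1}|\dbar h|^2e^{-q\Psi}\leq Cp^{-4}.
\ee
\end{lma}
\begin{proof}
Outside $N$ we have $h=h_1$, $q\Psi\geq q|g|^2+2k\Re\gamma$ and
$|R/z|\leq C|g|^4$. This gives \eqref{h1}, and \eqref{h2} outside $N$.
On $N$, \eqref{delta} shows that $\Psi\geq3|g|^2/4$, and that
$e^{2k|\gamma|}\leq e^{q|g|^2/4}$ on the support of $\theta$. Since
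$|h_0|\leq Cp^2$, and $|h_1|\leq Cp^2e^{k|\gamma|}$ on the support of
$\theta$, \eqref{h2} holds on $N$ too.

Finally, $\dbar h=(h_1-h_0)\dbar\theta$ is supported in $N$, and
$|\dbar\theta|\leq C/r$. By \eqref{diff} and \eqref{cone}, the
integral in \eqref{h3} is at most
$$
Cp^6\int_0^\infty r^{90}e^{-cpr^{10}}r^9\,dr\leq Cp^6p^{-10}.
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{rim}]
Let $D$ be the disk $|\tau-1/2|<1/10$, and let $D'$ be the ring
$1/20<|\tau-1/2|<1/10$. With the cutoff function $\rho$ from section
2, now taken in the variable $\xi$, put
$$
\tilde U=\rho(\xi)\,e^{qs}h(z,w).
$$
This is a section of $L^p\otimes F$ over $D\times Z$. On its support
$$
|e^{qs}|^2e^{-p\Phi}=e^{-q\Psi}e^{-q|s|^2-q|y|^2}.
$$
For fixed $|z|\leq1/2$ the map $\tau\mapsto s$ is injective on $D$,
with derivative bounded from below. Hence
\be\label{gauss}
\int_{D\times\C^{n-5}}e^{-q|s|^2-q|y|^2}\leq Cp^{4-n},
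\ee
where the integration is in $(\tau,y)$.

\medskip

We first correct $\tilde U$ to a holomorphic section. We have
$$
\dbar\tilde U=e^{qs}(\rho\,\dbar h+h\,\dbar\rho).
$$
If $\tau$ is in $\bar D$ and $g$, $s$ and $y$ all vanish, then
$|\xi|=\sqrt5\,|e^{(\tau-1/2)/2}-1|<1/4$. Thus
$|g|^2+|s|^2+|y|^2\geq c$ on the support of $\dbar\rho$, and by
\eqref{h2} the second term has exponentially small norm. The first
term is estimated by \eqref{h3} and \eqref{gauss}, so
$$
\int_{D\times Z}|\dbar\tilde U|^2e^{-p\Phi-\chi}\leq Cp^{-n}.
$$
Apply H\"ormander's estimate on $D\times Z$, with the K\"ahler form
$\omega+id\tau\wedge d\bar\tau$ and the weight
$(p-a)\Phi+\psi+|\tau|^2$. We get a section $W$ such that
$U=\tilde U-W$ is holomorphic and
\be\label{W}
\int_{D\times Z}|W|^2e^{-p\Phi-\chi}\leq Cp^{-n}.
\ee

\medskip

Next we show that
\be\label{small}
\|U(1/2,\cdot)\|^2_{1/2}\leq Cp^{-n}.
\ee
Write $U=\sum a_l(\tau)u_l$. Then
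$\|U(\tau,\cdot)\|_t^2=\sum|a_l(\tau)e^{\tau\lambda_l/2}|^2$ is
subharmonic, so its value at $1/2$ is at most its mean over the ring
$D'$. By \eqref{norms} and $\phi\geq\Phi$,
$$
\|U(1/2,\cdot)\|^2_{1/2}\leq C\int_{D'\times Z}|U|^2e^{-p\Phi-\chi}.
$$
In view of \eqref{W} it remains to estimate the same integral with
$\tilde U$ in place of $U$. There is a constant $c_1>0$ such that
$|s|\geq c_1$ if $\tau$ is in $D'$ and $|z|\leq c_1$. If $|z|>c_1$ and
$(z,w)$ is in $N$, then $|g|\geq c_1^5/4$. By \eqref{h2}, these two
regions give exponentially small contributions. In the remaining
region the $|w_i|$ are bounded from below. For fixed $z$ the map
$w\mapsto g$ is then at most $625$ to one, with Jacobian bounded from
below. By \eqref{h1} and \eqref{gauss} this region contributes at most
$$
Cp^{4-n}\int_{\C^4}(1+p^4|g|^8)e^{-q|g|^2}\leq Cp^{-n},
$$
and \eqref{small} is proved.

\medskip

Finally we evaluate $U$. Near $(1/2,x_0)$ we can use $(z,w,s,y)$ as
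coordinates on $D\times Z$. Let $\Pi$ be the polydisk
$$
|z|,|w_i|<p^{-1/10},\qquad|s|,|y_i|<p^{-1/2}.
$$
Its volume is comparable to $p^{3-n}$. On $\Pi$ we have $\rho=1$, and
$q(|\Psi|+|s|^2+|y|^2)$ is bounded. Consider the holomorphic function
$$
e^{-qs}U-h_0=(h-h_0)-e^{-qs}W.
$$
By \eqref{diff}, $|h-h_0|\leq Cp^{3-46/10}=Cp^{-8/5}$ on $\Pi$. By
\eqref{W}, the mean value of $|e^{-qs}W|^2$ over $\Pi$ is at most
$Cp^{-3}$. The mean value inequality then gives
$$
|e^{-qs}U-h_0|\leq Cp^{-3/2}
$$
on the closed polydisk with half the radii.

Let now $p^{-1}\leq|z|\leq p^{-1/2}/2$. The point $\tau=1/2$,
$\xi=(z,0,0)$ has $s=z$, so it lies in the smaller polydisk, and
$h_0=z$ there. For large $p$ it follows that
$|e^{-qs}U|\geq|z|/2$, and hence $|U|^2e^{-p\Phi}\geq c|z|^2$, at this
point. By \eqref{contact}, $\phi_{1/2}-\Phi_{1/2}$ is nonnegative and
vanishes at $x_0$. Being $C^{1,1}$ near $x_0$, it is $O(|\xi|^2)$. So
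we also have $|U|^2e^{-p\phi}\geq c|z|^2$ at our point. Together with
\eqref{small} this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Let $x_p=(A/p,0,0)$, where $A\geq1$ is a constant. By Propositions
\ref{dip} and \ref{rim},
$$
\frac{b_{1/2}(x_p)}{b_{1/2}(x_0)}\geq cA^2
$$
for large $p$, with $c$ independent of $A$. Choose $A$ so that
$cA^2\geq e$. Then $f_p(1/2,x_p)-f_p(1/2,x_0)\geq1/p$, so the gradient
of $f_p(1/2,\cdot)$ has length at least $1/A$ somewhere between $x_0$
and $x_p$. Since $f_p$ tends to zero uniformly, no subsequence can
converge in $C^1$.

To prove \eqref{osc}, sum \eqref{norms} over an orthonormal basis for
$\|\cdot\|_{1/2}$. This gives
$$
\int_Zb_{1/2}\geq c\dim E(p)\geq cp^n.
$$
Hence $\sup b_{1/2}\geq cp^n$, whereas $\inf b_{1/2}\leq Cp^{n-2}$ by
Proposition \ref{dip}. \qed

\end{document}
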